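\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LD}{\operatorname{LD}}
\newcommand{\CD}{\operatorname{CD}}
\newcommand{\Line}{\operatorname{Line}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Approached but Not Attained:\\ Fractional Cliques, Signed Colorings, and Private Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
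Alon, Moran, Schefler, and Yehudayoff (COLT '24) showed that a concept class is learnable under pure differential privacy exactly when its \emph{fractional clique dimension} is finite. Their theorem is qualitative. It leaves open whether this dimension bounds the sample complexity, and whether it satisfies a Sauer--Shelah--Perles lemma, as the integral clique dimension does. We answer both questions in the negative, and we determine what the dimension measures on finite domains.

Our approach resembles the conflict-graph duality of Berker et al.\ (2026). We observe that, at the one threshold that defines the dimension, the dual fractional coloring may use \emph{negative} weights. This has two consequences. First, the lines of a finite plane have fractional clique dimension at most $7$, although their pure private sample complexity is unbounded and their fractional clique numbers come arbitrarily close to the maximum possible. Second, every class on a finite domain with Littlestone dimension $d\ge1$ has fractional clique dimension between $d$ and $O(d^3\log(2d))$. No upper bound in terms of $d$ alone was known.

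Thus, on finite domains, the dimension introduced to capture pure privacy is polynomially equivalent to the one that captures approximate privacy. On general domains, the two notions of privacy differ precisely in whether the maximum fractional clique weight can be approached or can be attained.
\end{abstract}

\section{Introduction}

How many examples does it take to learn privately? This question has guided private learning since the work of Kasiviswanathan et al.~\cite{KLNRS}, and its answer depends on the notion of privacy. Under \emph{pure} differential privacy, the sample complexity is given by the representation dimension of Beimel, Nissim, and Stemmer~\cite{BNS}. Under \emph{approximate} differential privacy, a class is learnable if and only if its Littlestone dimension $\LD$ is finite~\cite{ABLMM}. The two notions are far apart: Feldman and Xiao~\cite{FX} found classes of Littlestone dimension $2$ whose pure sample complexity is arbitrarily large.

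Alon, Moran, Schefler, and Yehudayoff~\cite{AMSY} placed both characterizations in a single object. The \emph{contradiction graph} of order $m$ has a vertex for each realizable dataset of size $m$, and joins two datasets that label some point differently. Its clique number $\omega_m$ and fractional clique number $\omega^*_m$ are at most $2^m$. The largest $m$ for which they equal $2^m$ are, respectively, the \emph{clique dimension} $\CD$ and the \emph{fractional clique dimension} $\CD^*$. Finiteness of $\CD$ characterizes approximate private learnability, and finiteness of $\CD^*$ characterizes pure private learnability.

The integral half of this theory is quantitative. One has $\LD\le\CD\le O(\LD\log\LD)$, together with the Sauer--Shelah--Perles (SSP) inequality $\omega_m\le(2m+1)^{\CD}$. The fractional half is not. Alon et al.\ prove that $\omega^*_m$ grows polynomially once it falls below $2^m$, but the degree of their polynomial depends on the size of the deficit $2^m-\omega^*_m$. This leaves a basic problem open.

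\begin{quote}
Does $\CD^*$ bound the growth of $\omega_m^*$ and the sample complexity of pure private learning? If it does not, what does it measure?
\end{quote}

This problem has a parallel in the recent work of Berker et al.~\cite{Berker} on the value of information. They compare an informed decision maker with an uninformed one under the least favorable payoffs, and show by duality that the ratio is a fractional chromatic number of a graph of conflicting outcomes. Contradiction graphs are conflict graphs in their sense: points are information sets, hypotheses are uninformed strategies, and datasets are the outcomes reached by a player who knows the labels. From this viewpoint, the condition $\omega^*_m=2^m$ on a finite domain says that, under some payoffs, \emph{every} uninformed strategy earns exactly as much as random guessing. The constraints of the linear program then become equations, so their dual variables may be negative. Negative weights turn out to be very powerful.

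\subsection{Our results}

We first show that, on a finite domain, $\omega_m^*<2^m$ holds if and only if there is a \emph{signed} coloring of total weight below $2^m$ (Theorem~\ref{thm:char}). We then use this characterization in two ways.

\paragraph{Pure privacy.} Let $\Line_q$ be the class of non-vertical lines in $\F_q^2$, for a prime $q$.

\begin{theorem}\label{thm:lines}
For every prime $q$, we have $\CD^*(\Line_q)\le7$. On the other hand,
\[
\omega^*_m(\Line_q)\ge\frac{1}{2^{-m}+1/q}\qquad\text{for every }m,
\]
and every $\varepsilon$-private learner for $\Line_q$ needs at least $\varepsilon^{-1}\ln(3q/16)$ examples.
\end{theorem}

The $\Omega(\log q)$ sample lower bound is due to Feldman and Xiao~\cite{FX}; the new ingredient is the bound on $\CD^*$. It follows that no function of $\CD^*$ bounds the pure sample complexity. There is also no fractional SSP lemma: among classes with $\CD^*\le7$, the supremum of $\omega_m^*$ is $2^m$ for every $m$.

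\paragraph{Littlestone dimension.} The behavior of lines is an instance of a general collapse, which is our main result.

\begin{theorem}\label{thm:main}
Every class $H$ on a finite domain with $\LD(H)=d\ge1$ satisfies
\[
d\le\CD(H)\le\CD^*(H)\le O\bigl(d^3\log(2d)\bigr).
\]
\end{theorem}

The first two inequalities are from~\cite{AMSY}. Earlier upper bounds on $\CD^*$ go through the representation dimension or $\log|H|$, neither of which is bounded in terms of $d$. We derive Theorem~\ref{thm:main} from a uniform law of large numbers for sampling rules that need not be sequential (Theorem~\ref{thm:lln}).

We draw three conclusions from these results.
\begin{itemize}
\item On finite domains, $\CD^*$, $\CD$, and $\LD$ are polynomially equivalent, even though $\omega_m^*$ can be exponentially larger than $\omega_m$.
\item Unlike $\CD$, $\LD$, and the VC dimension, $\CD^*$ is not the supremum of its values on finite subdomains. It can be infinite while all those values are at most $7$.
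\item A class is learnable under approximate privacy if and only if, for some $m$, no fractional clique \emph{attains} weight $2^m$. Pure privacy requires that this weight cannot even be \emph{approached} (Corollary~\ref{cor:privacy}).
\end{itemize}

\paragraph{Illustrative example.} Let $H$ consist of the $n$ concepts that are positive on exactly one of $n$ points. Give weight $1$ to each concept, and weight $m+1-n$ to the all-negative labeling. Consider a realizable dataset with $m$ distinct points. If it has a positive point, the labelings that fit it have total weight $1$. If it has none, they have total weight $(n-m)+(m+1-n)=1$. The overall weight is only $m+1$, because the negative term cancels the concepts that the dataset cannot see. Our proof of Theorem~\ref{thm:main} arranges such a cancellation for an arbitrary class.

\subsection{Related work}

The closest work is that of Alon et al.~\cite{AMSY}, who also use the duality between fractional cliques and fractional colorings. Campbell, Ibaibarriaga, and Reyzin~\cite{CIR} recently showed that contradiction graphs determine the Littlestone dimension exactly, through a configuration more structured than a clique. In the setting of Berker et al.~\cite{Berker}, perfect recall makes the fractional and integral parameters of a conflict graph equal. Theorem~\ref{thm:main} gives a weaker collapse, at the level of dimensions, that needs no structural assumption.

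Our construction ranks hypotheses by how well they preserve the Littlestone dimension under small restrictions. This follows Shelah's local ranks~\cite{Shelah}, the irreducible classes of Ghazi et al.~\cite{GGKM}, and the decompositions of Lyu~\cite{Lyu}. The iterated integrals in Section~\ref{sec:local} are an instance of the classical Duhamel expansion.

\paragraph{Broader context in complexity theory.} A fractional clique of weight $2^m$ is a fractional partition of the Boolean cube into subcubes. Such partitions, and their sign-unconstrained dual variables, appear in the partition bound of Jain and Klauck~\cite{JK}. Subcube partitions are strictly stronger than decision trees~\cite{KRS}. For decision trees, the optimal uniform law of large numbers was proved by Alon et al.~\cite{ABDMNY}.

\section{Concept classes and contradiction graphs}

This section recalls the Littlestone dimension, the two clique dimensions, and private learning.

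\subsection{Littlestone dimension}

A \emph{labeling} of a domain $X$ is an element of $\{\pm1\}^X$, and a \emph{class} $H$ is a nonempty set of labelings, called \emph{concepts}. For a partial labeling $\tau$, we write $|\tau|$ for the size of its domain and $H[\tau]$ for the set of concepts that extend it. We write $f|_U$ for the restriction of $f$ to $U$.

The \emph{Littlestone dimension}~\cite{Littlestone} is defined recursively. We set $\LD(\emptyset)=-1$, and $\LD(V)\ge0$ for nonempty $V$. For $k\ge0$, we have $\LD(V)\ge k+1$ if and only if some point $x$ satisfies $\LD(V[x\mapsto b])\ge k$ for both $b\in\{\pm1\}$.

At each point, at most one label preserves a finite Littlestone dimension. Hence, if $0\le\LD(H[\tau])<\infty$, we can fix a labeling $g_\tau$ such that
\begin{equation}\label{eq:soa}
\LD\bigl(H[\tau][x\mapsto-g_\tau(x)]\bigr)<\LD(H[\tau])\qquad\text{for every }x\in X.
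\end{equation}
This is the prediction of Littlestone's standard optimal algorithm. It necessarily extends $\tau$.

\subsection{Clique dimensions}

A \emph{dataset} of size $m$ is a sequence $S\in(X\times\{\pm1\})^m$. We write $g\sim S$ if the labeling $g$ fits every example of $S$, and call $S$ \emph{realizable} if some concept fits it. A set of vertices of the contradiction graph is independent exactly when a single labeling fits all of them. This gives the following form of the definition in~\cite{AMSY}.

\begin{definition}[Fractional clique dimension]
A \emph{fractional clique} of order $m$ is a finitely supported function $w\ge0$ on realizable datasets of size $m$ such that
\[
\sum_{S:\,g\sim S}w_S\le1\qquad\text{for every labeling }g.
\]
Its \emph{weight} is $\sum_Sw_S$, and $\omega_m^*(H)$ is the supremum of these weights. We call $w$ \emph{tight} if its weight is $2^m$. Finally, $\CD^*(H)=\sup\{m:\omega_m^*(H)=2^m\}$.
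\end{definition}

Requiring $w$ to take values in $\{0,1\}$ defines $\omega_m$ and $\CD$. Averaging the constraints over a uniformly random labeling shows that $\omega_m^*\le2^m$. If $X$ is finite, the supremum defining $\omega_m^*$ is attained.

\subsection{Private learning}

A learner maps datasets of size $n$ to random labelings. It is \emph{$\varepsilon$-private} if changing one example changes the probability of any event by a factor of at most $e^\varepsilon$. It \emph{learns} $H$ if, on i.i.d.\ examples from any distribution labeled by a concept, its output has error at most $1/4$ with probability at least $3/4$.

We use two published equivalences, and only in Corollary~\ref{cor:privacy}. A class is PAC learnable under approximate privacy if and only if its Littlestone dimension is finite~\cite{ABLMM}. It is PAC learnable under pure privacy if and only if $\omega^*_m<2^m$ for some $m$~\cite{AMSY}.

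\section{A characterization through signed coloring}\label{sec:char}

We now describe tight fractional cliques in primal and dual terms. Throughout this section, $X$ is finite. All proofs appear in Appendix~\ref{app}.

We identify a partial labeling with a vector $\sigma\in\{-1,0,1\}^X$, and associate with it the multilinear polynomial
\[
P_\sigma(p)=\prod_{x\in X}(1+\sigma_xp_x),\qquad p\in\R^X.
\]

\begin{definition}[Balanced distribution]
A random partial labeling $\sigma$ is \emph{balanced} if $\E[P_\sigma]$ is the constant polynomial $1$.
\end{definition}

For example, the labels seen by a decision tree that queries independent fair coins are balanced. Not all balanced distributions arise this way. One that does not is obtained by taking the part containing a uniformly random point in the partition
\[
(+,+,+),\quad(-,-,-),\quad(+,-,*),\quad(*,+,-),\quad(-,*,+).
\]

\begin{definition}[Signed coloring]
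A \emph{signed coloring} of order $m$ is a function $\nu:\{\pm1\}^X\to\R$ such that $\sum_{g\sim S}\nu(g)\ge1$ for every realizable dataset $S$ consisting of $m$ distinct points. Its weight is $\sum_g\nu(g)$.
\end{definition}

\begin{theorem}\label{thm:char}
For a class $H$ on a finite domain and $m\ge1$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\omega_m^*(H)=2^m$.
\item There is a balanced distribution on partial labelings that have exactly $m$ points and are extended by concepts of $H$.
\item Every signed coloring of order $m$ has weight at least $2^m$.
\end{enumerate}
\end{theorem}

A signed coloring of small weight therefore forces $\omega^*_m<2^m$, but it says nothing about the size of the deficit. A tiny violation of the equations can be magnified by huge weights of both signs. This is why $\CD^*$ and pure privacy come apart.

\section{Fractional cliques and pure privacy}\label{sec:lines}

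This section gives the two ingredients of Theorem~\ref{thm:lines}.

\subsection{The maximum is not attained}

Call a class \emph{linear} if any two distinct concepts share at most one positive point. The class $\Line_q$ is linear. Its concepts are indexed by $(a,b)\in\F_q^2$, and are positive exactly on $\{(x,ax+b):x\in\F_q\}$.

\begin{proposition}\label{prop:linear}
A linear class has no tight fractional clique of order $m\ge8$.
\end{proposition}

The proof adds up one equation for each collinear set of four points. Datasets with no negative label contribute $\binom m4$ to the sum. The only negative contributions come from datasets with three negative labels, and they total at most $\binom m3$ in absolute value.

\subsection{The maximum is approached}

For a line $h\in\Line_q$, let $D_h$ be the following distribution. With probability $1/2$ it gives a uniform point on $h$, labeled $+1$. Otherwise it gives a uniform point off $h$, labeled $-1$. Write $(1+\Delta_h(g))/2$ for the probability that a labeling $g$ fits an example from $D_h$.

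\begin{lemma}\label{lem:mixing}
For every labeling $g$ and a uniformly random $h\in\Line_q$, we have $\E[\Delta_h(g)]=0$ and $\E[\Delta_h(g)^2]\le1/q$.
\end{lemma}

Thus no fixed labeling does much better than guessing on a random line. Both lower bounds in Theorem~\ref{thm:lines} follow from this.

The separation is the largest possible in terms of the domain size. Indeed, $\CD^*$ is at least the VC dimension, so $\log|H|=O(\CD^*\log|X|)$, and $O(\log|H|)$ examples suffice for pure private learning with constant parameters~\cite{KLNRS}.

\section{Fractional cliques and the Littlestone dimension}\label{sec:main}

We next construct a signed coloring for an arbitrary class. Signed measures on $\{\pm1\}^X$ are the same as linear functionals on multilinear polynomials, and we work with the latter. Throughout Sections~\ref{sec:ranks} and~\ref{sec:local}, we fix a finite domain $X$, a class $H$ with $\LD(H)=d\ge1$, an integer $m\ge d$, and a number $\rho\in(0,1/2]$.

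\subsection{Ranked labelings}\label{sec:ranks}

For $0\le\ell\le d+1$, define
\[
F_\ell=\bigl\{f\in\{\pm1\}^X:\ \LD(H[f|_U])\ge\ell\text{ for every }U\subseteq X\text{ with }|U|\le d+1-\ell\bigr\}.
\]
Then $H\subseteq F_0$ and $F_{d+1}=\emptyset$. We think of the members of $F_\ell$ as having rank $\ell$.

\begin{lemma}[Isolation]\label{lem:isolation}
If $|\tau|\le d-\ell$ and $\LD(H[\tau])\le\ell$, then at most one member of $F_\ell$ extends $\tau$.
\end{lemma}

Fix $\ell\le d$, and consider a partial labeling $\tau$ with $\LD(H[\tau])>\ell$. We call $\tau$ \emph{open} if $g_\tau\in F_{\ell+1}$, and \emph{closed} otherwise. For each closed $\tau$, the definition of $F_{\ell+1}$ lets us fix an ordered set $U_\tau$ with
\begin{equation}\label{eq:U}
|U_\tau|\le d-\ell\qquad\text{and}\qquad\LD(H[g_\tau|_{U_\tau}])\le\ell.
\end{equation}

\begin{definition}[Run]\label{def:run}
A \emph{run} for $f\in F_\ell$ starts at $\tau=\emptyset$ and repeats the following step. Here $\tau+z$ denotes $\tau$ extended by $z\mapsto f(z)$.
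\begin{enumerate}
\item If $\LD(H[\tau])\le\ell$, the run stops.
\item If $\tau$ is closed and $f$ agrees with $g_\tau$ on $U_\tau$, the run stops.
\item If $\tau$ is closed and $f$ disagrees with $g_\tau$ on $U_\tau$, the run moves to $\tau+z$, where $z$ is the first point of disagreement in $U_\tau$.
\item If $\tau$ is open, the run moves to $\tau+z$ for any $z$ with $f(z)\ne g_\tau(z)$. We call $z$ a \emph{chosen} point. If there is no such point, the run fails.
\end{enumerate}
For $T\subseteq X$, let $A_\ell(T)$ be the set of $f\in F_\ell$ that have a run that stops and whose chosen points all lie in $T$.
\end{definition}

\begin{lemma}\label{lem:count}
Every run makes at most $d-\ell$ moves. If $|T|\le m$, then $|A_\ell(T)|\le(m+1)^d$.
\end{lemma}

\subsection{Localizing a labeling}\label{sec:local}

The sets $F_\ell$ may be enormous, so we cannot afford to put positive weight on all their members. We replace evaluation at $\rho f$ by a functional that vanishes on $P_\sigma$ unless $f\in A_\ell(\supp\sigma)$. The price is an error that involves only labelings of higher rank.

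Fix $\ell\le d$ and $f\in F_\ell$. For a state $\tau$ of a run, a multilinear polynomial $Q$, a point $p\in\R^X$, and a time $t\in[0,1]$, we define $\Phi_\tau(Q;p,t)$ recursively.
\begin{itemize}
\item If the run stops at $\tau$, then $\Phi_\tau(Q;p,t)=Q(p)$.
\item If $\tau$ is closed and the run moves to $\tau+z$, then $\Phi_\tau(Q;p,t)=\Phi_{\tau+z}(Q;p,t)$.
\item If $\tau$ is open, then, writing $p(s)=p+s\rho(g_\tau-f)$,
\begin{equation}\label{eq:Phi}
\Phi_\tau(Q;p,t)=2\rho\sum_{z:\,f(z)\ne g_\tau(z)}f(z)\int_0^t\Phi_{\tau+z}\bigl(\partial_zQ;\,p(s),\,t-s\bigr)\,ds.
\end{equation}
\end{itemize}
The recursion terminates by Lemma~\ref{lem:count}. Set $W_{f,\ell}(Q)=\Phi_\emptyset(Q;\rho f,1)$, which is linear in $Q$.

Equation~\eqref{eq:Phi} comes from the fundamental theorem of calculus along a path that trades $f$ for $g_\tau$, with the endpoint term omitted. All steps share one unit of time. Hence every omitted endpoint contains no trace of $f$: it is a mixture of labelings of rank $\ell+1$.

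\begin{lemma}[Localization]\label{lem:local}
Let $\sigma$ be a partial labeling with at most $m$ points.
\begin{enumerate}[label=(\roman*)]
\item If $f\notin A_\ell(\supp\sigma)$, then $W_{f,\ell}(P_\sigma)=0$.
\item We have
\[
\bigl|W_{f,\ell}(P_\sigma)-P_\sigma(\rho f)\bigr|\le(2m+1)^d\,e^{m\rho^2}\max_{g\in F_{\ell+1}}P_\sigma(\rho g),
\]
where a maximum over the empty set is $0$.
\end{enumerate}
\end{lemma}

Giving geometrically larger weights to higher ranks now absorbs all the errors. Define
\[
N=(d+1)(m+1)^d,\qquad\kappa=(2m+1)^{3d},\qquad\lambda=\kappa e^{m\rho^2},\qquad
L=\sum_{\ell=0}^d\lambda^\ell\sum_{f\in F_\ell}W_{f,\ell}.
\]

\begin{proposition}\label{prop:L}
Let $\sigma$ have at most $m$ points, and let $M(\sigma)=\max\{\lambda^\ell P_\sigma(\rho f):0\le\ell\le d,\ f\in F_\ell\}$. Then
\[
\tfrac12M(\sigma)\le L(P_\sigma)\le2N\,M(\sigma).
\]
\end{proposition}

\subsection{A uniform law of large numbers}

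Applying $L$ to the identity $\E[P_\sigma]=1$ gives the following bound.

\begin{theorem}\label{thm:lln}
Let $H$ be a class on a finite domain with $\LD(H)=d\ge1$. Every balanced distribution on partial labelings with at most $m$ points satisfies
\[
\E\Bigl[\max_{h\in H}\ip{\sigma}{h}\Bigr]\le2(d+1)\sqrt{3dm\ln(2m+1)}.
\]
\end{theorem}

For decision trees and $m\ge d$, the optimal bound is $\Theta(\sqrt{dm})$~\cite{ABDMNY}. The dependence on $m$ in Theorem~\ref{thm:lln} is therefore optimal up to the logarithm. A tight fractional clique makes the left-hand side equal to $m$, which yields an explicit form of Theorem~\ref{thm:main} on every domain.

\begin{theorem}\label{thm:explicit}
Let $H$ be a class on an arbitrary domain with $1\le\LD(H)=d<\infty$. If $H$ has a tight fractional clique of order $m$, then $m\le12\,d(d+1)^2\ln(2m+1)$.
\end{theorem}

\begin{corollary}\label{cor:privacy}
A class is PAC learnable under approximate privacy if and only if, for some $m$, it has no tight fractional clique of order $m$. Moreover, there is a class with $\CD^*=\infty$ whose restrictions to finite subdomains all have $\CD^*\le7$.
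\end{corollary}

\section{Conclusion and future research}

The fractional clique dimension does not bound the sample complexity of pure private learning, and it satisfies no SSP lemma. On finite domains it is polynomially equivalent to the Littlestone dimension. Both facts come from allowing negative weights in the fractional coloring of a conflict graph.

We have not determined the best exponent in Theorem~\ref{thm:main}, and we know of no superlinear lower bound. We also do not settle whether $\CD=O(\LD)$, for which the bound $O(\LD\log\LD)$ of~\cite{AMSY} remains the best available. Improving Theorem~\ref{thm:lln} to the decision-tree rate $O(\sqrt{dm})$ would answer both questions.

\appendix
\section{Proofs}\label{app}

The proofs below follow the order of Sections~\ref{sec:char} to~\ref{sec:main}.

\subsection{Signed colorings}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
(i)$\Rightarrow$(ii). Let $w$ be a tight fractional clique, and let $k(S)\le m$ be the number of distinct points of $S$. For a uniformly random labeling $g$,
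\[
1\ge\E_g\sum_{S:\,g\sim S}w_S=\sum_Sw_S2^{-k(S)}\ge2^{-m}\sum_Sw_S=1.
\]
Both inequalities are therefore equalities. So every dataset in the support of $w$ has $m$ distinct points, and
\begin{equation}\label{eq:exact}
\sum_{S:\,g\sim S}w_S=1\qquad\text{for every labeling }g.
\end{equation}
Draw $S$ with probability $2^{-m}w_S$, and let $\sigma$ be its partial labeling. The value $P_\sigma(g)$ is $2^m$ if $g\sim S$ and $0$ otherwise. Hence \eqref{eq:exact} says that $\E[P_\sigma]$ equals $1$ on $\{\pm1\}^X$. Being multilinear, it equals $1$ identically.

(ii)$\Rightarrow$(iii). List each $\sigma$ in the support as a dataset $S$, and let $w_S$ be $2^m$ times its probability. Balance gives \eqref{eq:exact}. Any signed coloring $\nu$ then satisfies
\[
\sum_g\nu(g)=\sum_Sw_S\sum_{g\sim S}\nu(g)\ge\sum_Sw_S=2^m.
\]

(iii)$\Rightarrow$(i). By linear programming duality, there is a nonnegative $\nu$ of weight $\omega_m^*$ with $\sum_{g\sim S}\nu(g)\ge1$ for every realizable $S$ of size $m$. This $\nu$ is a signed coloring, so $\omega_m^*\ge2^m$.
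\end{proof}

A fractional clique involves only finitely many points. It is therefore a fractional clique of the restriction of $H$ to those points. Conversely, a fractional clique of a restriction is a fractional clique of $H$. We use these facts below to pass between finite and arbitrary domains.

\subsection{Fractional cliques and pure privacy}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Restrictions of linear classes are linear, so we may assume that $X$ is finite. Suppose that $w$ is a tight fractional clique of order $m\ge8$. Write $S^+$ and $S^-$ for the positive and negative points of $S$. By \eqref{eq:exact} and multilinearity,
\begin{equation}\label{eq:u}
\sum_Sw_S\prod_{x\in S^+}(1-u_x)\prod_{x\in S^-}u_x=1\qquad\text{for all }u\in\R^X.
\end{equation}
Let $w^{(j)}$ be the total weight of the datasets with $|S^-|=j$. Setting every $u_x$ to the same value $v$ gives $\sum_jw^{(j)}v^j(1-v)^{m-j}=1$. The polynomials $v^j(1-v)^{m-j}$ are linearly independent, so $w^{(j)}=\binom mj$.

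Call a set \emph{collinear} if some concept is positive on all of it. For a set $T$ of four points, the coefficient of $\prod_{x\in T}u_x$ in \eqref{eq:u} must vanish:
\[
\sum_{S:\ S^-\subseteq T\subseteq S^+\cup S^-}(-1)^{|S^-|}w_S=0.
\]
Sum these equations over all collinear $T$ of size four. This gives
\begin{equation}\label{eq:four}
\sum_S(-1)^{|S^-|}\,c(S)\,w_S=0,
\end{equation}
where $c(S)$ counts the collinear four-point sets $T$ with $S^-\subseteq T\subseteq S^+\cup S^-$. Fix $S$ and a concept $h$ that fits it.
\begin{itemize}
\item If $|S^-|=0$, then $c(S)=\binom m4$.
\item If $|S^-|=1$, then $c(S)=0$. A concept that is positive on $T$ shares three positive points with $h$, so it equals $h$. But $h$ is negative on $S^-\subseteq T$.
\item If $|S^-|=3$, then $c(S)\le1$. At most one concept $h'$ is positive on all of $S^-$, and $h'\ne h$. The fourth point of $T$ must be positive under both $h$ and $h'$, and there is at most one such point.
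\item If $|S^-|\in\{2,4\}$, the contribution is nonnegative. If $|S^-|>4$, then $c(S)=0$.
\end{itemize}
Thus the left-hand side of \eqref{eq:four} is at least $\binom m4w^{(0)}-w^{(3)}=\binom m4-\binom m3$. This is positive for $m\ge8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Let $\alpha$, $\alpha_h$, and $\beta_h$ be the fractions of points that $g$ labels positive in the plane, on $h$, and off $h$, respectively. Then $q\alpha=\alpha_h+(q-1)\beta_h$, so
\[
\Delta_h(g)=\alpha_h-\beta_h=\frac{q}{q-1}(\alpha_h-\alpha).
\]
For uniform $(a,b)$, the $q$ values $ax+b$, $x\in\F_q$, are uniform and pairwise independent. Hence $\alpha_h$ has mean $\alpha$ and variance at most $1/(4q)$. The claim follows from $q/(q-1)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The domain is finite, so Proposition~\ref{prop:linear} gives $\CD^*(\Line_q)\le7$.

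Next, draw a uniform line $h$, and then a dataset $S$ of $m$ independent examples from $D_h$. This dataset is realizable. Since $|\Delta_h(g)|\le1$, the binomial theorem and Lemma~\ref{lem:mixing} give, for every labeling $g$,
\[
\Pr[g\sim S]=2^{-m}\,\E\bigl[(1+\Delta_h(g))^m\bigr]\le2^{-m}\Bigl(1+\frac{2^m}{q}\Bigr)=2^{-m}+\frac1q.
\]
Dividing the distribution of $S$ by $2^{-m}+1/q$ yields a fractional clique of the stated weight.

Finally, consider an $\varepsilon$-private learner that uses $n$ examples, and let $\mu$ be its output distribution on one fixed dataset of size $n$. A labeling $g$ has error at most $1/4$ on $D_h$ exactly when $\Delta_h(g)\ge1/2$. Any two datasets of size $n$ differ in at most $n$ examples. So privacy and accuracy imply
\[
\Pr_{g\sim\mu}[\Delta_h(g)\ge1/2]\ge\tfrac34e^{-\varepsilon n}\qquad\text{for every line }h.
\]
By Lemma~\ref{lem:mixing} and Chebyshev's inequality, the average of the left-hand side over $h$ is at most $4/q$. Hence $e^{\varepsilon n}\ge3q/16$.
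\end{proof}

\subsection{Ranks and localization}

\begin{proof}[Proof of Lemma~\ref{lem:isolation}]
Suppose that $f,f'\in F_\ell$ both extend $\tau$ and differ at $x$. Their restrictions to the domain of $\tau$ together with $x$ have at most $d+1-\ell$ points. By the definition of $F_\ell$, both $H[\tau][x\mapsto+1]$ and $H[\tau][x\mapsto-1]$ have Littlestone dimension at least $\ell$. Then $\LD(H[\tau])\ge\ell+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Each move adds a label $z\mapsto-g_\tau(z)$, so by \eqref{eq:soa} it lowers $\LD(H[\tau])$ by at least one. This quantity starts at $d$, and a move occurs only when it exceeds $\ell$. Hence there are at most $d-\ell$ moves, and $|\tau|\le d-\ell$ throughout.

The new label does not depend on $f$, so a state is determined by the sequence of added points. If all chosen points lie in $T$, each state has at most $m$ successors: at most $|T|\le m$ if it is open, and at most $|U_\tau|\le d\le m$ if it is closed. Over all $f\in F_\ell$, such runs therefore visit at most $\sum_{i=0}^dm^i\le(m+1)^d$ states.

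It remains to check that at most one $f\in F_\ell$ stops at any given state $\tau$. If $\LD(H[\tau])\le\ell$, this follows from Lemma~\ref{lem:isolation} applied to $\tau$. Otherwise $\tau$ is closed and $f$ extends $g_\tau|_{U_\tau}$. By \eqref{eq:U}, Lemma~\ref{lem:isolation} applies to that partial labeling.
\end{proof}

We will use the inequalities $e^{u-u^2}\le1+u\le e^u$, valid for $|u|\le1/2$. If $\sigma$ has at most $m$ points, they give
\begin{equation}\label{eq:exp}
e^{\ip{\sigma}{p}-m\rho^2}\le P_\sigma(p)\le e^{\ip{\sigma}{p}}\qquad\text{for all }p\in[-\rho,\rho]^X.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $T=\supp\sigma$.

(i) Unrolling the recursion expresses $W_{f,\ell}(P_\sigma)$ as a sum over the runs for $f$ that stop. The term of a run with chosen points $z_1,\dots,z_j$ is a multiple of an iterated integral of values of $\partial_{z_1}\cdots\partial_{z_j}P_\sigma$. This derivative is zero if some $z_i\notin T$. So all terms vanish when $f\notin A_\ell(T)$.

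(ii) If $F_{\ell+1}=\emptyset$, no state is open and $W_{f,\ell}(P_\sigma)=P_\sigma(\rho f)$. Assume that $F_{\ell+1}\ne\emptyset$, and let
\[
B=\max_{g\in F_{\ell+1}}e^{\rho\ip{\sigma}{g}}.
\]
For $Z\subseteq T$, let $Q_Z$ be the derivative of $P_\sigma$ in all the variables of $Z$. Up to sign, $Q_Z$ is $P_\sigma$ with the factors indexed by $Z$ removed. On $[-\rho,\rho]^X$, each factor is at least $1/2$. By \eqref{eq:exp} and the linearity of $\ip{\sigma}{p}$ in $p$,
\begin{equation}\label{eq:endpoint}
|Q_Z(p)|\le2^{|Z|}P_\sigma(p)\le2^{|Z|}B\qquad\text{for all }p\in\rho\conv F_{\ell+1}.
\end{equation}

Call a pair $(p,t)$ \emph{admissible} if $t\in[0,1]$ and $p=\rho\bigl(tf+(1-t)\bar g\bigr)$ for some $\bar g\in\conv F_{\ell+1}$. We claim the following for every integer $k\ge0$. If $\tau$ is a state of a run for $f$ with $\LD(H[\tau])\le\ell+k$, then
\begin{equation}\label{eq:claim}
\bigl|Q_Z(p)-\Phi_\tau(Q_Z;p,t)\bigr|\le2^{|Z|}(2m+1)^kB
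\end{equation}
for all $Z\subseteq T$ and all admissible $(p,t)$.

We argue by induction on $k$. If the run stops at $\tau$, the left-hand side is zero; this covers $k=0$. If $\tau$ is closed and the run moves to $\tau+z$, we apply the inductive hypothesis to $\tau+z$.

Suppose that $\tau$ is open. Let $D=\{z:f(z)\ne g_\tau(z)\}$ and $p(s)=p+s\rho(g_\tau-f)$. Since $g_\tau\in F_{\ell+1}$, the pair $(p(s),t-s)$ is admissible for every $s\in[0,t]$. In particular, $p(t)\in\rho\conv F_{\ell+1}$. The vector $g_\tau-f$ equals $-2f$ on $D$ and zero elsewhere. So the fundamental theorem of calculus gives
\[
Q_Z(p)=Q_Z(p(t))+2\rho\sum_{z\in D}f(z)\int_0^t(\partial_zQ_Z)(p(s))\,ds.
\]
The derivative $\partial_zQ_Z$ equals $Q_{Z\cup\{z\}}$ if $z\in T\setminus Z$, and is zero otherwise. Subtracting \eqref{eq:Phi}, we obtain
\begin{multline*}
Q_Z(p)-\Phi_\tau(Q_Z;p,t)=Q_Z(p(t))\\
+2\rho\sum_{z\in D\cap(T\setminus Z)}f(z)\int_0^t\Bigl[Q_{Z\cup\{z\}}(p(s))-\Phi_{\tau+z}\bigl(Q_{Z\cup\{z\}};p(s),t-s\bigr)\Bigr]ds.
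\end{multline*}
The first term is bounded by \eqref{eq:endpoint}. The sum has at most $m$ terms, and the inductive hypothesis applies to each integrand. Since $2\rho t\le1$, the absolute value of the whole expression is at most
\[
2^{|Z|}B+m\cdot2^{|Z|+1}(2m+1)^{k-1}B\le2^{|Z|}(2m+1)^kB.
\]
This proves \eqref{eq:claim}.

Now take $\tau=\emptyset$, $Z=\emptyset$, $k=d$, and $(p,t)=(\rho f,1)$. The proof is complete because $B\le e^{m\rho^2}\max_{g\in F_{\ell+1}}P_\sigma(\rho g)$ by \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L}]
Since $2(d+1)\le4^d$ and $4(m+1)\le(2m+1)^2$, we have
\begin{equation}\label{eq:kappa}
2N(2m+1)^d\le\kappa.
\end{equation}
Write $M=M(\sigma)$, which is positive. Every $g\in F_{\ell+1}$ satisfies $\lambda^\ell P_\sigma(\rho g)\le M/\lambda$. So Lemma~\ref{lem:local}(ii) and \eqref{eq:kappa} give
\begin{equation}\label{eq:error}
\bigl|\lambda^\ell W_{f,\ell}(P_\sigma)-\lambda^\ell P_\sigma(\rho f)\bigr|\le\frac{(2m+1)^de^{m\rho^2}}{\lambda}\,M\le\frac{M}{2N}
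\end{equation}
for every $\ell\le d$ and $f\in F_\ell$.

Let $\mathcal A$ be the set of pairs $(f,\ell)$ with $W_{f,\ell}(P_\sigma)\ne0$. By Lemmas~\ref{lem:local}(i) and~\ref{lem:count}, we have $|\mathcal A|\le N$. By \eqref{eq:error}, any pair attaining the maximum $M$ belongs to $\mathcal A$. Summing \eqref{eq:error} over $\mathcal A$ gives
\[
\Bigl|L(P_\sigma)-\sum_{(f,\ell)\in\mathcal A}\lambda^\ell P_\sigma(\rho f)\Bigr|\le\frac M2.
\]
All terms of this sum lie in $(0,M]$, and one equals $M$. Hence the sum lies between $M$ and $NM$, which proves both bounds.
\end{proof}

\subsection{The law of large numbers and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Let $Y=\max_{h\in H}\ip{\sigma}{h}$, and let $\kappa=(2m+1)^{3d}$ as before. The claimed bound is $2(d+1)\sqrt{m\ln\kappa}$. If $m<d$ or $\ln\kappa>m/4$, this is at least $m$, and the claim follows from $Y\le m$. Otherwise we may apply Proposition~\ref{prop:L} with $\rho=\sqrt{(\ln\kappa)/m}\le1/2$.

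Since $H\subseteq F_0$, inequality \eqref{eq:exp} gives $M(\sigma)\ge e^{\rho Y-m\rho^2}$. The empty partial labeling has $P_0=1$ and $M(0)\le\lambda^d$, so $L(1)\le2N\lambda^d$. The functional $L$ does not depend on $\sigma$, and the distribution is balanced. Therefore
\[
\E\bigl[e^{\rho Y-m\rho^2}\bigr]\le2\,\E[L(P_\sigma)]=2L\bigl(\E[P_\sigma]\bigr)=2L(1)\le4N\lambda^d.
\]
By \eqref{eq:kappa}, $4N\le\kappa$, and so $\E[e^{\rho Y}]\le\lambda^{d+1}$. Jensen's inequality now yields
\[
\E[Y]\le\frac{(d+1)\ln\lambda}{\rho}=(d+1)\Bigl(\frac{\ln\kappa}{\rho}+m\rho\Bigr)=2(d+1)\sqrt{m\ln\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:explicit} and~\ref{thm:main}]
Suppose that $H$ has a tight fractional clique of order $m\ge1$, and restrict $H$ to the finitely many points that the clique uses. The restriction has at least two concepts, since otherwise every fractional clique would have weight at most $1$. So its Littlestone dimension lies between $1$ and $d$.

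Theorem~\ref{thm:char} gives a balanced distribution with $\max_h\ip{\sigma}{h}=m$ on its whole support. The bound in Theorem~\ref{thm:lln} is increasing in the dimension, so
\[
m\le2(d+1)\sqrt{3dm\ln(2m+1)}.
\]
Squaring and dividing by $m$ proves Theorem~\ref{thm:explicit}.

On a finite domain, $\omega_m^*=2^m$ implies that a tight fractional clique exists. The inequality $m\le12d(d+1)^2\ln(2m+1)$ forces $m=O(d^3\log(2d))$, which gives the upper bound in Theorem~\ref{thm:main}. For the other two inequalities, every clique is a fractional clique, and the $2^d$ branches of a depth-$d$ tree witnessing $\LD(H)\ge d$ are realizable datasets that contradict one another pairwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:privacy}]
If $\LD(H)=\infty$, the branches of Littlestone trees give tight cliques of every order. If $1\le\LD(H)<\infty$, Theorem~\ref{thm:explicit} excludes tight fractional cliques of large order. If $\LD(H)=0$, the class has one concept and there are none of order $m\ge1$. The first claim now follows from the equivalence of~\cite{ABLMM}.

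For the second claim, take the disjoint union of the planes $\F_q^2$ over all primes $q$. Let $H$ contain all their non-vertical lines, each labeled negative outside its own plane. This class is linear, so by Proposition~\ref{prop:linear} every finite restriction has $\CD^*\le7$. By Theorem~\ref{thm:lines},
\[
\omega_m^*(H)\ge\sup_q\frac{1}{2^{-m}+1/q}=2^m\qquad\text{for every }m.
\]
Hence $\CD^*(H)=\infty$.
\end{proof}

\end{document}
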